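# Existence and stability of multi-cluster amplitude mediated chimera states at large dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the non-local Complex Ginzburg-Landau Equation (NLCGLE) has stationary amplitude mediated chimera states at strong coupling. For every coupling strength $0<K<1$, coupling range, nonlinear dispersion $C_2$ and even number of clusters, such a state exists once the linear dispersion $|C_1|$ is large. None exists for $K\ge1$. The limiting profile is explicit, and the amplitude dips exactly to zero in each incoherent region. Under a non-resonance condition, we also find necessary and sufficient conditions for all linear growth rates to vanish as $|C_1|\to\infty$. For the two-cluster state and the kernel of the original simulations, they are $C_1C_2\le0$ and $K\le K_c\approx0.456$.

---

Chimera states, in which identical oscillators split into coherent and incoherent domains, were found in a weakly coupled ring by Kuramoto and Battogtokh [1]. For phase oscillators they now have a detailed theory, which includes multi-cluster states [2–5]. Sethia, Sen and Johnston [6] discovered numerically that chimeras survive in the NLCGLE at strong coupling, with deep amplitude dips in the incoherent domains. They called these states amplitude mediated chimeras (AMCs), mapped them at $K=0.4$, and left their stability open. AMCs were later observed under global coupling [7] and interpreted through the bifurcations of a forced oscillator [8]. Chimeras and twisted states with amplitude dynamics have also been studied by simulation and numerical continuation [9–11]. To our knowledge, no published work proves that the AMCs of Ref. [6] exist or derives their profile or stability boundary.

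In this paper we do so for the two-cluster AMC and its $2m$-cluster analogues. We keep $K$ fixed and take $|C_1|$ large, so that no phase reduction applies. The coherent part is then a standing wave, which quenches the free oscillation everywhere except near its nodes. The picture of an incoherent core around a zero of the mean field comes from spiral chimeras [12]. Averaging at large dispersion has been used for the local equation [13].

We consider the NLCGLE on the ring $-1\le x\le1$,

$$\partial_tW=W-(1+iC_2)|W|^2W+K(1+iC_1)(\mathcal GW-W),\tag{1}$$

where $\mathcal G$ is periodic convolution with $G(x)=\kappa e^{-\kappa|x|}/[2(1-e^{-\kappa})]$. Its eigenvalues on $e^{\pm i\pi kx}$ are

$$\gamma_k=\frac{\kappa^2}{\kappa^2+\pi^2k^2}\times\begin{cases}1,&k\text{ even},\\ \coth(\kappa/2),&k\text{ odd}.\end{cases}\tag{2}$$

Thus $0<\gamma_k<\gamma_0=1$ for $k\ge1$, and $\gamma_{jm}<\gamma_m$ for $j\ge2$, $m\ge1$. Complex conjugation reverses both $C_1$ and $C_2$, so we take $C_1<0$. We write

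$$a=1-K,\qquad c=1+iC_2,\qquad \Lambda=-KC_1,\qquad \mu=K-i\Lambda,$$

and denote the average over the ring by $\langle\cdot\rangle$.

As in Refs. [1, 9], each point $x$ carries an ensemble of oscillators. We label them by an angle $\theta$ that advances at a rate $\omega(x)$, and let $P$ denote the average over $\theta$. With $W=e^{-i\Omega t}w$ and $\delta=\Omega+\Lambda-C_2a$, Eq. (1) becomes

$$\partial_tw+\omega(x)\partial_\theta w=i\delta w+c(a-|w|^2)w+\mu\mathcal GPw.\tag{3}$$

For a time-independent solution $w(x,\theta)$, each oscillator obeys

$$\dot w=i\delta w+c(a-|w|^2)w+F\tag{4}$$

with the constant force $F=\mu(\mathcal GPw)(x)$. We call a continuous solution a *stationary chimera* if $w(x,\cdot)$ is an attracting equilibrium of Eq. (4) on some arcs (coherent) and an attracting limit cycle on the others (incoherent).

Such a state describes ordinary solutions of Eq. (1) with finely mixed phases. Start Eq. (1) from $w(x,n\pi x)$. By the Riemann–Lebesgue lemma and Gronwall's inequality, $W-e^{-i\Omega t}w(x,n\pi x+\omega t)\to0$ as $n\to\infty$, uniformly on bounded time intervals. The same holds for finite rings whose positions and labels become equidistributed.

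To state the results, fix $m\ge1$ and $0<K<1$. Put $\gamma=\gamma_m$, $s(x)=\sin m\pi x$, and

$$N(I)=I+2(a-2I)_+=\max(I,\,2a-3I),\qquad \Gamma(J)=2\langle s^2N(Js^2)\rangle,$$

where $y_+=\max(y,0)$. For $J\ge a$ define

$$\alpha=\sqrt J\,s,\qquad b=a-2\alpha^2,\qquad \rho=\sqrt{b_+}.$$

With $z=2m\pi x$ and $a=J(1-\cos\psi)$, $0<\psi\le\pi/2$, we have $b=J(\cos z-\cos\psi)$. Direct integration gives

$$\begin{aligned}B&\equiv\langle|b|\rangle=J\Big[\cos\psi+\frac2\pi(\sin\psi-\psi\cos\psi)\Big],\\ d&\equiv2\langle N(\alpha^2)\cos z\rangle=\frac J\pi\Big(2\psi-\sin2\psi-\frac\pi2\Big).\end{aligned}\tag{5}$$

Since $N(\alpha^2)-a=|b|-\alpha^2$, we obtain $\Gamma(J)=a+B-(J+d)/2$. The function $\Gamma$ is convex and tends to infinity, and $\Gamma(a)=(\tfrac14+\tfrac2\pi)a<a$. Hence the equation

$$\Gamma(J)=a+K\gamma,\qquad\text{that is,}\qquad K\gamma=B-\tfrac12(J+d),\tag{6}$$

has exactly one root $J>a$, and $\Gamma'(J)>0$ there. From now on $J$ is this root.

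**Result 1.** *Let $\kappa>0$, $C_2\in\mathbb R$, $m\ge1$ and $0<K<1$. For all sufficiently large $\Lambda$ there is a stationary chimera with exactly $2m$ coherent and $2m$ incoherent arcs. Consecutive coherent arcs are in antiphase, and uniformly*

$$\begin{gathered}w=\alpha(x)+\rho(x)e^{i\theta}+O(\Lambda^{-1/2}),\\ \omega=\delta+O(\Lambda^{-1}),\qquad \delta=\Lambda\gamma+C_2K\gamma+O(\Lambda^{-1}).\end{gathered}\tag{7}$$

*Every incoherent arc contains points whose cycle passes through $W=0$. For $K\ge1$ there is no stationary chimera, whatever the other parameters.*

The amplitude of an incoherent oscillator thus varies between $\big||\alpha|-\rho\big|$ and $|\alpha|+\rho$, up to a vanishing error. The incoherent fraction of the ring tends to $\psi/\pi$.

For stability we assume the non-resonance condition

$$\gamma_k+\gamma_l\ne2\gamma\quad\text{for }k,l\in\{0,1,\dots,\infty\},\ (k,l)\ne(m,m),\tag{8}$$

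with $\gamma_\infty=0$. It holds for $m=1$ whenever $\gamma_1<1/2$. For any $m$ it fails for at most countably many $\kappa$. Indeed, each difference is analytic in $\kappa$, and for large $\kappa$ it is exponentially close to a nonzero rational function.

Let $\psi_*\approx1.1549$ solve $2\psi-\sin2\psi=\pi/2$. By Eq. (6), $\psi$ decreases as $K\gamma/a$ increases. Therefore $d\ge0$ exactly when $K\gamma/a\le r_*$, where

$$r_*=\frac{\cos\psi_*+\frac2\pi(\sin\psi_*-\psi_*\cos\psi_*)-\frac12}{1-\cos\psi_*}\approx0.3176 .$$

**Result 2.** *Assume (8). Let $L$ be the linearization of Eq. (3) about the chimera, acting on all square integrable perturbations, with no symmetry imposed. Suppose that*

$$C_2\ge0,\qquad K\gamma\le r_*(1-K),\qquad K\le B.\tag{9}$$

*Then for every $\eta>0$ there are $M_\eta$ and $\Lambda_\eta$ such that $\|e^{tL}\|\le M_\eta e^{\eta t}$ for all $t\ge0$ and $\Lambda\ge\Lambda_\eta$. If any inequality in (9) fails, there is $\sigma>0$ such that $\liminf_{\Lambda\to\infty}\|e^{tL}\|\ge e^{\sigma t}$ for every $t\ge0$.*

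The last inequality in (9) is often automatic. Equation (5) gives $B\ge2J/\pi$, and $\Gamma'\le3/4$ gives $J\ge1.15a+\frac43K\gamma$. So it holds for $K\le0.42$, and (9) holds for every $m$ when $C_2\ge0$ and $K\le0.24$.

For $\kappa=2$ and $m=1$ we have $\gamma\approx0.3787$, and the same bounds give $K\le B$ for $K\le1/2$. Then (9) reduces to

$$C_2\ge0,\qquad K\le K_c=\frac{r_*}{r_*+\gamma}\approx0.456 .$$

The values $\kappa=2$, $K=0.4$, $C_2=0.5$ of the stationary two-cluster state in Ref. [6] satisfy these conditions.

We begin the proof of Result 1 with the forced oscillator (4). Its vector field has divergence $2a-4|w|^2$. For $K\ge1$ this is negative almost everywhere, and Bendixson's criterion excludes cycles. This proves the last claim.

Now let $a>0$ and $\epsilon=1/\delta$, and write $F=-i\delta f$ with $f$ in a fixed disc. For small $\epsilon$, Eq. (4) has an equilibrium $p$ determined by

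$$f=p-i\epsilon c(a-|p|^2)p.$$

The map $f\mapsto p$ is odd, smooth and $O(\epsilon)$-close to the identity in $C^1$. Put $\beta=a-2|p|^2$ and $w=p+re^{i\phi}$. Then

$$\begin{gathered}\frac{\dot r}r+i\dot\phi=i\delta+H,\\ H=c\big[\beta-r^2-p^2e^{-2i\phi}-r(2pe^{-i\phi}+\bar pe^{i\phi})\big].\end{gathered}$$

The equation $dr/d\phi=\epsilon r\,\mathrm{Re}H/(1+\epsilon\,\mathrm{Im}H)$ is smooth for $|r|\le3\sqrt a$. On $|r|\le2\sqrt a$ its return map has the form $r\mapsto r+2\pi\epsilon rD(r,p,\epsilon)$ with $D$ smooth. Averaging over $\phi$ gives $D=\beta-r^2$ at $\epsilon=0$.

We need to control $D$ up to the edge $\beta=0$ of the incoherent domain. The linearization at $p$ has trace $2\beta$ and complex eigenvalues, so $D(0,p,\epsilon)=0$ when $\beta=0$. The symmetry $(r,\phi)\to(-r,\phi+\pi)$ makes the return map the second iterate of a map with negative slope at $r=0$. When $\beta=0$ this slope is $-1$, so the second iterate has no quadratic term and $\partial_rD(0,p,\epsilon)=0$. As $\beta$ has nonzero gradient on its zero set, it follows that

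$$D=\beta(1+\epsilon E_1)-r^2(1+\epsilon E_2)$$

with smooth bounded functions $E_j(r,p,\epsilon)$.

For $\beta\le0$ we have $D<0$ for $r>0$, so $p$ attracts. There we set $w=p$ and $\omega=\delta$. For $\beta>0$ the positive zeros of $D$ solve

$$r=\sqrt\beta\,\big[(1+\epsilon E_1)/(1+\epsilon E_2)\big]^{1/2}.$$

The right side is a contraction, so there is exactly one zero. It depends continuously on $(p,\epsilon)$, and $D$ passes through it from positive to negative values. It therefore gives an attracting cycle with $r=\sqrt\beta\,[1+O(\epsilon)]$.

The $\phi$-average of $\mathrm{Im}H$ on this cycle is $O(\epsilon)$, so its frequency is $\omega=\delta+O(\epsilon)$. We parametrize it by $\theta=\omega t$, starting at $\phi=0$. In both cases $w$ is continuous in $(p,\theta,\epsilon)$, and

$$w=p+\sqrt{\beta_+}\,e^{i\theta}+O(\epsilon).$$

Averaging Eq. (4) over $\theta$ now gives

$$\begin{gathered}Pw=f+Y/\delta,\\ Y=icP[(a-|w|^2)w]=ic\,[a-N(|f|^2)]f+O(\epsilon).\end{gathered}\tag{10}$$

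The function $Y(f,\delta)$ is continuous, and it is odd in $f$ because the cycle is unique.

We next solve the self-consistency condition $F=\mu\mathcal GPw$. By Eq. (10) it reads

$$[\delta-(\Lambda+iK)\mathcal G]f=\frac{\Lambda+iK}{\delta}\,\mathcal GY(f,\delta).\tag{11}$$

We work with continuous complex functions satisfying $f(-x)=f(x+1/m)=-f(x)$, in the supremum norm. Both $\mathcal G$ and $Y$ preserve this space. Write

$$f=As+q,\qquad A>0,\qquad\langle sq\rangle=0,\qquad\delta=\Lambda\gamma+\nu,$$

with $A$ near $\sqrt J$, $|\nu-C_2K\gamma|\le1$ and $\|q\|\le1$.

On the complement of $s$, the compact operator $\mathcal G$ has only the eigenvalues $\gamma_{3m},\gamma_{5m},\dots$, so $\gamma-\mathcal G$ is invertible there. The operator on the left of Eq. (11) thus has an inverse of norm $O(\Lambda^{-1})$ on that complement. The complementary part of Eq. (11) becomes $q=T(A,\nu,q)$. Here $T$ is continuous and compact, and $\|T\|\le Q_0/\Lambda$ with $Q_0$ independent of $\Lambda$.

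For $\|q\|\le Q_0/\Lambda$, the component of Eq. (11) along $s$, divided by $A$, is

$$\nu-iK\gamma-ic\,[a-\Gamma(A^2)]=\mathcal E(A,\nu,q),$$

where $\mathcal E$ is continuous and $O(\Lambda^{-1})$. Its imaginary and real parts are equivalent to

$$\begin{aligned}A&=\big[\Gamma^{-1}(a+K\gamma+\mathrm{Im}\,\mathcal E)\big]^{1/2},\\ \nu&=C_2K\gamma+\mathrm{Re}\,\mathcal E+C_2\,\mathrm{Im}\,\mathcal E.\end{aligned}$$

The local inverse $\Gamma^{-1}$ is Lipschitz because $\Gamma'(J)>0$. Together with $T$, these formulas define a compact continuous map. For large $\Lambda$ it sends a fixed small rectangle about $(\sqrt J,C_2K\gamma)$, times the ball $\|q\|\le Q_0/\Lambda$, into itself. Schauder's theorem gives a fixed point, with $f=\alpha+O(\Lambda^{-1})$ and $\nu=C_2K\gamma+O(\Lambda^{-1})$. This proves Eq. (7).

It remains to count the arcs and locate the zeros of the amplitude. Since $G$ is Lipschitz, $\mathcal G$ maps $C^0$ boundedly into $C^1$. The relation $\delta f=(\Lambda+iK)\mathcal GPw$ then gives $f\to\alpha$ and $\beta\to b$ in $C^1$. The function $b$ has $4m$ simple zeros, so there are exactly $2m$ arcs of each kind. The antiphase property follows from $p(x+1/m)=-p(x)$.

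At a node of $s$ the force vanishes, and the cycle is the circle $|w|=\sqrt a$, which winds once around the origin. Near the edge of the arc the cycle is a small loop near $p\ne0$, with winding number zero. Some cycle in between must pass through the origin. By Eq. (7) this happens where $\alpha^2=a/3+o(1)$. Result 1 is proved.

We turn to the linear stability analysis. The linearized operator is

$$L\xi=-\omega\partial_\theta\xi+i\delta\xi+c\big[(a-2|w|^2)\xi-w^2\bar\xi\big]+\mu\mathcal GP\xi .$$

We complexify it by treating $\zeta=\bar\xi$ as independent. It is the sum of a skew-adjoint part $L_0$, which contains $\omega$, $\delta$ and $\Lambda$, and a part of norm at most $M_0$, uniformly in $\Lambda$. Hence $\|e^{tL}\|\le e^{M_0t}$.

We use the quantitative Gearhart–Prüss theorem [14]. In a Hilbert space, if $\|e^{tL}\|\le e^{M_0t}$ and $\|(\lambda-L)^{-1}\|\le R$ for $\mathrm{Re}\,\lambda\ge\eta$, where $\eta<M_0$, then

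$$\|e^{tL}\|\le[1+2(M_0-\eta)R]\,e^{\eta t}.$$

The half-plane $\mathrm{Re}\,\lambda\ge\eta$ is connected and meets the resolvent set. It is therefore enough to bound $\lambda-L$ from below there, uniformly for large $\Lambda$.

Assume (9) and suppose that no such bound holds. Then along a sequence $\Lambda\to\infty$ there are unit vectors $U=(\xi,\zeta)$ and numbers $\lambda$ with $\mathrm{Re}\,\lambda\ge\eta$ and $(\lambda-L)U\to0$. Necessarily $\mathrm{Re}\,\lambda$ is bounded. Expand $\xi=\sum\xi_n(x)e^{in\theta}$, and likewise $\zeta$. Using Eq. (7) and $b-2b_+=-|b|$, we find

$$\begin{aligned}(\lambda-i\delta+in\omega)\xi_n&=\mathbf 1_{n=0}\,\mu\mathcal G\xi_0-c\big[|b|\xi_n+\alpha^2\zeta_n+b_+\zeta_{n-2}\\&\qquad+2\alpha\rho(\xi_{n-1}+\xi_{n+1}+\zeta_{n-1})\big]+o(1),\\ (\lambda+i\delta+in\omega)\zeta_n&=\mathbf 1_{n=0}\,\bar\mu\mathcal G\zeta_0-\bar c\big[|b|\zeta_n+\alpha^2\xi_n+b_+\xi_{n+2}\\&\qquad+2\alpha\rho(\zeta_{n-1}+\zeta_{n+1}+\xi_{n+1})\big]+o(1).\end{aligned}\tag{12}$$

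The errors tend to zero in $L^2$, summed over $n$. Under $L_0$ the components have the following frequencies.

| Component | Frequency |
|---|---|
| $\xi_n$ with $n\ne0$, and $\zeta_{n-2}$ with $n\ne2$ | $(1-n)\omega(x)+o(1)$, uniformly in $n$ |
| spatial mode $k$ of $\xi_0$ | $\delta-\Lambda\gamma_k$ |
| spatial mode $k$ of $\zeta_0$ | $-(\delta-\Lambda\gamma_k)$ |

Components whose frequency differs from $\mathrm{Im}\,\lambda$ by at least a fixed multiple of $\Lambda$ tend to zero collectively. We call the others resonant. A resonant pair $(\xi_n,\zeta_{n-2})$ is coupled through the matrix

$$\mathcal A(x)=-\begin{pmatrix}c|b|&cb_+\\ \bar cb_+&\bar c|b|\end{pmatrix}.$$

Its eigenvalues are $0,-2b$ for $b>0$, and $-c|b|,-\bar c|b|$ otherwise. Its resolvent is thus uniformly bounded on $\mathrm{Re}\,\lambda\ge\eta$.

Pass to a subsequence on which $\mathrm{Im}\,\lambda/\delta\to\tau$. By conjugation symmetry we may take $0\le\tau\le\infty$. There are three cases.

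*(i) $\tau=0$.* By (8), the resonant components are $\xi_1$, $\zeta_{-1}$, and the projections $u,v$ of $\xi_0,\zeta_0$ onto the span of $\sin m\pi x$ and $\cos m\pi x$. Call this projection $\Pi$. If $\lambda$ were unbounded, all four would tend to zero along a subsequence, so we may assume that $\lambda$ converges. Equation (12) gives

$$(\lambda-\mathcal A)(\xi_1,\zeta_{-1})^T=-2\alpha\rho(u+v)(c,\bar c)^T+o(1).$$

Hence $(u,v)$ has a nonzero limit along a subsequence, and in the limit

$$\xi_1+\zeta_{-1}=-\frac{4\alpha\rho(u+v)}{\lambda+2b_+}.$$

We substitute this into the equation for $\xi_0$ and use $i\delta+\mu\gamma\to cK\gamma$. The result is

$$\lambda u=-c\,\Pi\Big[\big(N(\alpha^2)-a-K\gamma\big)u+\alpha^2\Big(1-\frac{8b_+}{\lambda+2b_+}\Big)(u+v)\Big].$$

The same equation holds with $u\leftrightarrow v$ and $c\to\bar c$.

The coefficients are even in $x$, so the two profiles $g=\sin m\pi x$ and $g=\cos m\pi x$ decouple. Let $\chi$ be the indicator function of $b>0$, and define

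$$\begin{gathered}d_g=2\langle(N(\alpha^2)-a-K\gamma)g^2\rangle,\qquad h_g=16\Big\langle\frac{\chi\alpha^2g^2}{\lambda+2b_+}\Big\rangle,\\ n_g=4\langle(1-4\chi)\alpha^2g^2\rangle+\lambda h_g .\end{gathered}$$

The determinant of each $2\times2$ system is

$$\Delta_g=\lambda^2+\lambda(2d_g+n_g)+|c|^2d_g(d_g+n_g).$$

For the sine, $d_g=0$ by Eq. (6), and $n_g=2J\Gamma'(J)+\lambda h_g$. For the cosine, $d_g=d$. Also $J\langle(1-4\chi)\sin^2z\rangle=-d$ by Eq. (5), so $n_g=-d+\lambda h_g$. Therefore

$$\begin{aligned}\Delta_{\sin}&=\lambda^2\big[1+h_{\sin}+2J\Gamma'(J)/\lambda\big],\\ \Delta_{\cos}&=\lambda\big[\lambda+d+(\lambda+|c|^2d)h_{\cos}\big]\\&=\lambda(\lambda+d)h_{\cos}\Big[1+\frac1{h_{\cos}}+\frac{C_2^2d}{\lambda+d}\Big].\end{aligned}\tag{13}$$

For $\mathrm{Re}\,\lambda>0$ we have $\mathrm{Re}\,h_g>0$. Since $\Gamma'(J)>0$ and $d\ge0$, the first and last brackets have positive real parts. Neither determinant vanishes, which is a contradiction.

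*(ii) $\tau=1$.* This case contains the infinitely many short waves, whose frequencies accumulate at that of the incoherent oscillators. By (8), only $u=\xi_0$ and $v=\zeta_{-2}$ can be resonant. Put $\lambda'=\lambda-i\delta$. Since $\lambda'/\Lambda\to0$, Eq. (12) forces $\mathcal Gu\to0$, and so

$$\begin{aligned}(\lambda'+i\Lambda\mathcal G)u&=-c(|b|u+b_+v)+o(1),\\ \lambda'v&=-\bar c(b_+u+|b|v)+o(1).\end{aligned}\tag{14}$$

Multiply the first equation by $\bar c\bar u$ and the second by $c\bar v$, then average and add. With $\|u\|^2=\langle|u|^2\rangle$, this gives

$$\lambda'Z+i\bar c\,Q+|c|^2S=o(1),$$

where

$$\begin{gathered}Z=\bar c\|u\|^2+c\|v\|^2,\qquad Q=\Lambda\langle\bar u\,\mathcal Gu\rangle\ge0,\\ S=\big\langle|b|(|u|^2+|v|^2)+2b_+\mathrm{Re}(u\bar v)\big\rangle\ge0 .\end{gathered}$$

Now multiply by the bounded number $\bar Z$ and take the real part:

$$|Z|^2\,\mathrm{Re}\,\lambda+2C_2\|v\|^2Q+|c|^2S\,(\|u\|^2+\|v\|^2)=o(1).\tag{15}$$

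Every term is nonnegative because $C_2\ge0$. As $|Z|\ge\|u\|^2+\|v\|^2\to1$, this contradicts $\mathrm{Re}\,\lambda\ge\eta$.

*(iii) All other $\tau$.* For $0<\tau<1$, the resonant components lie in one eigenspace of $\mathcal G$, in either $\xi_0$ or $\zeta_0$. Condition (8) excludes both at once.

For $\tau>1$, they are at most one such eigenspace in $\zeta_0$ and a pair $(\xi_n,\zeta_{n-2})$. Here $n=n(x)\le-1$ is chosen to make $(1-n)\omega(x)$ closest to $\mathrm{Im}\,\lambda$. Equation (12) does not couple this pair to $\zeta_0$. The pair is annihilated, up to $o(1)$, by $\lambda-i(1-n)\omega-\mathcal A$, so it tends to zero.

In both situations we are left with a function $u$, of norm tending to one, in an eigenspace with $\gamma_k\ne\gamma$. Pairing its equation with $u$ gives

$$\|u\|^2\,\mathrm{Re}\,\lambda=K\gamma_k\|u\|^2-\langle|b||u|^2\rangle+o(1).\tag{16}$$

The eigenspace is spanned by $e^{\pm i\pi kx}$ and at most one further wave number, of opposite parity. Since $|b|$ has period $1/m$, it does not couple opposite parities, and we may treat each wave number separately.

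If $k=0$, or if $m$ does not divide $k$, then $\langle|b||u|^2\rangle=B\|u\|^2$ and $K\gamma_k\le K\le B$. If $k=jm$ with $j\ge2$, then $\langle|b||u|^2\rangle\ge(B-|B_j|)\|u\|^2$, where

$$B_j=\langle|b|\cos jz\rangle=\frac{2J}{\pi j}\int_0^\psi\sin z\,\sin jz\,dz,\qquad |B_j|\le\frac J\pi .$$

Equation (6) and $d\ge0$ then give $K\gamma_k<K\gamma\le B-J/2<B-|B_j|$. In every case the right side of Eq. (16) is at most $o(1)$, which is again a contradiction. This proves the first half of Result 2.

For the converse, it suffices to find unit vectors with $(\lambda-L)U\to0$ and $\mathrm{Re}\,\lambda=\sigma>0$. Duhamel's formula then gives $e^{tL}U-e^{\lambda t}U\to0$ for each fixed $t$. Moreover, only the resonant equations need to be solved. The remaining residual is bounded and non-resonant, so adding $(\lambda-L_0)^{-1}$ of it, with the appropriate sign, cancels it up to $O(\Lambda^{-1})$.

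If $d<0$, the function $\lambda+d+(\lambda+|c|^2d)h_{\cos}$ is negative for small $\lambda>0$ and positive for large $\lambda$. Its root solves the resonant system of case (i).

If $K>B$, take $\xi_0$ constant and $\lambda=i(\delta-\Lambda)+K-cB$, so that $\sigma=K-B$. This vector forces only the other modes of $\xi_0$ and the components $\xi_{\pm1}$, $\zeta_0$, $\zeta_{-1}$, $\zeta_{-2}$. They are non-resonant by (8), since here $\tau=1-1/\gamma<0$.

If $C_2<0$, replace $b$ by $a$ and $\Lambda\mathcal G$ by a number $\varpi>0$ in Eq. (14). The determinant condition becomes

$$\lambda'(\lambda'+2a)+i\varpi(\lambda'+\bar ca)=0,$$

which has the form known for the incoherent state under global coupling [15]. For small $\varpi$ it has a root with $\mathrm{Re}\,\lambda'=-C_2\varpi/2+O(\varpi^2)>0$. Multiply the corresponding null vector by $\Phi(x)e^{i\pi kx}$. Here $k$ is even with $\Lambda\gamma_k\to\varpi$, and $\Phi$ is a normalized trigonometric polynomial of period 1.

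As $\Lambda\to\infty$, the residual in Eq. (14) is at most a constant times $\|(b-a)\Phi\|+o(1)$. We have $b=a$ at the integers, so concentrating $\Phi$ there makes this arbitrarily small. A diagonal choice of $\Phi$ completes the proof of Result 2.

In conclusion, the NLCGLE has stationary AMCs with any even number of clusters throughout $0<K<1$ at large linear dispersion, and this range of $K$ cannot be enlarged. Their limiting profile follows from the single scalar equation (6), and their amplitude dips have a topological origin. The existence proof applies to any even Lipschitz kernel for which $\gamma_m$ is positive and differs from $\gamma_{3m},\gamma_{5m},\dots$. The sign of $d$ shows that the incoherent cores stabilize the coherent standing wave, provided they occupy at least the fraction $\psi_*/\pi\approx0.368$ of the ring.

Several questions remain. We have not estimated how large $|C_1|$ must be, so the results are not shown to reach the value $C_1=-4$ simulated in Ref. [6]. Result 2 is linear and allows growth rates that tend to zero with $1/|C_1|$. The single-cluster and breathing AMCs of Ref. [6] are not covered by this construction.

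---

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] O. E. Omel'chenko, Nonlinearity **26**, 2469 (2013); **31**, R121 (2018).

[4] J. Xie, E. Knobloch and H.-C. Kao, Phys. Rev. E **90**, 022919 (2014).

[5] L. Smirnov, G. Osipov and A. Pikovsky, arXiv:1605.01894; M. I. Bolotov, V. O. Munyaev, G. V. Osipov and L. A. Smirnov, arXiv:2612.01637.

[6] G. C. Sethia, A. Sen and G. L. Johnston, Phys. Rev. E **88**, 042917 (2013).

[7] G. C. Sethia and A. Sen, Phys. Rev. Lett. **112**, 144101 (2014).

[8] M.-L. Chabanol, V. Hakim and W.-J. Rappel, Physica D **103**, 273 (1997).

[9] C. R. Laing, Phys. Rev. E **81**, 066221 (2010); arXiv:1908.09938.

[10] G. Bordyugov, A. Pikovsky and M. Rosenblum, Phys. Rev. E **82**, 035205(R) (2010).

[11] S. Lee and K. Krischer, arXiv:2209.08352.

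[12] S. Shima and Y. Kuramoto, Phys. Rev. E **69**, 036213 (2004).

[13] A. Kostianko, E. Titi and S. Zelik, Nonlinearity **31**, R317 (2018).

[14] B. Helffer and J. Sjöstrand, arXiv:1001.4171, Proposition 2.1.

[15] V. Hakim and W.-J. Rappel, Phys. Rev. A **46**, R7347 (1992); N. Nakagawa and Y. Kuramoto, Prog. Theor. Phys. **89**, 313 (1993).
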